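\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{priorResults}{Theorem}
\renewcommand{\thepriorResults}{\Alph{priorResults}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Gaussian Comparison and One Bit Sensing]
{Gaussian Comparison, Restricted Isometries, and One Bit Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bilyk and Lacey on restricted
isometries into the Hamming cube. It states that $\delta^{-2}s\log_+\frac ns$
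random signs record the distances between all $s$-sparse unit vectors up to
an error $\delta$, and that any $K\subset\Sn$ admits such an embedding with
$\delta^{-2}H(K)^2$ bits, where $H(K)$ is the hemisphere mean width. Both parts
come from one inequality, proved by symmetrization and the Sudakov--Fernique
comparison. No chaining or VC theory is used. With one more lemma, the same
inequality proves the conjecture of Bilyk and Lacey that the sign map itself
is the embedding, for every $K$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

How many one bit measurements are needed to record all distances within a
subset $K$ of the unit sphere $\Sn\subset\R^{n+1}$? The main example is the set
of \emph{sparse vectors}
\[
K_s:=\{x\in\Sn : x\text{ has at most $s$ nonzero coordinates}\},
\qquad s=1,\dots,n+1 .
\]
The sphere carries the metric $d(x,y)=\frac1\pi\arccos\ip xy$. The cube
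$\{-1,1\}^m$, $m\ge1$, carries the Hamming metric $d_H$, the proportion of
coordinates in which two points disagree.

\begin{definition}
A map $\psi:K\to\{-1,1\}^m$ has the \emph{$\delta$-RIP} (restricted isometry
property) if $|d_H(\psi(x),\psi(y))-d(x,y)|<\delta$ for all $x,y\in K$.
\end{definition}

The natural candidate is the \emph{sign map}
\[
\varphi(x):=\bigl[\sgn\ip{\theta_j}{x}\bigr]_{j=1}^m ,\qquad \sgn 0:=1,
\]
where the $\theta_j$ are independent and uniform on $\Sn$. Standard gaussian
vectors give the same random map. We abbreviate $d_H(\varphi(x),\varphi(y))$ to
$d_H(x,y)$. Let $H_x=\{\theta\in\Sn:\ip\theta x\ge0\}$. The \emph{wedge}
$W_{x,y}=H_x\triangle H_y$ has probability $d(x,y)$, and
$d_H(x,y)=\frac1m\sum_j\mathbf 1_{W_{x,y}}(\theta_j)$. Two random quantities
will concern us:
\[
\Delta(K):=\sup_{x,y\in K}|d_H(x,y)-d(x,y)|,
\qquad \nu(K):=\sharp\,\varphi(K).
\]
The first is the distortion of $\varphi$. The second is the number of
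\emph{cells}, that is, nonempty level sets of $\varphi$ in $K$.

Bilyk and Lacey \cite{BL} measure the size of $K$ with the \emph{hemisphere
process} $G_x$, which is white noise on $\Sn$ integrated against
$\mathbf 1_{H_x}-\frac12$. It is a centered gaussian process with
$\E(G_x-G_y)^2=d(x,y)$. The \emph{hemisphere mean width} is
\[
H(K):=\E\sup_{x,y\in K}(G_x-G_y)=2\,\E\sup_{x\in K}G_x .
\]
For $T\subset\R^{n+1}$ we also use the gaussian width
$w(T):=\E\sup_{t\in T}\ip gt$, where $g$ is a standard gaussian vector. The main
theorem of \cite{BL} is the following, in which we read $\log_+t$ as
$\max\{1,\log t\}$.

\begin{priorResults}[{\cite[Theorem 1.14]{BL}}]\label{t:BL}
There is an absolute constant $C$ with these properties, for all $n\ge1$ and
$0<\delta<1$.
\begin{description}
\item[General $K$] If $K\subset\Sn$ and $m\ge C\delta^{-2}H(K)^2$, then some map
$K\to\{-1,1\}^m$ has the $\delta$-RIP.
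\item[Sparse vectors] If $m\ge C\delta^{-2}s\log_+\frac ns$, then $\varphi$ has
the $\delta$-RIP on $K_s$ with probability at least
$1-e^{-\delta^2m/2}\ge1-\exp(-s\log_+\frac ns)$.
\end{description}
\end{priorResults}

Earlier, Plan and Vershynin \cite{PV} had obtained a bound for general $K$ in
terms of the gaussian width, with the factor $\delta^{-6}$. For sparse vectors,
Jacques, Laska, Boufounos and Baraniuk \cite{JLBB} had shown that
$m\gtrsim\delta^{-2}s\log(n/\delta)$ suffices. The difficulty in
Theorem~\ref{t:BL} is to avoid the $\log(1/\delta)$ that a union bound produces.

The proofs of the sparse case known to us all remove this logarithm by
chaining. Those of Bilyk and Lacey \cite{BL} and Spencer \cite{Sp} compute a VC
dimension, pass through Sauer's lemma to uniform packing bounds, and then apply
a chaining theorem of Panchenko. One may instead quote the optimal uniform law
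for VC classes \cite[Theorem 8.3.23]{V}, whose proof consists of the same steps.
Oymak and Recht \cite{OR} chain directly over nets of $K_s$, and then treat the
points off the finest net. For general $K$, a separate argument is given in
\cite{BL}, which combines Bernstein's inequality on a net with gaussian
comparison and concentration.

We deduce both parts from a single inequality.

\begin{theorem}\label{t:key}
For every compact $K\subset\Sn$ and every $m\ge1$,
\[
\E\Delta(K)\le 12\,\frac{H(K)}{\sqrt m}+144\,\frac{\E\log\nu(K)}{m}.
\]
\end{theorem}

A union bound over pairs of cells would give $\sqrt{\E\log\nu(K)/m}$. Here that
quantity appears squared, so a crude count of the cells is enough. For sparse
vectors it remains to bound $H(K_s)$. We do this by a second comparison, with a
sum of one dimensional Brownian motions, so that this case needs no net at all.

Theorem~\ref{t:key} is a quantitative form of a principle of Gin\'e and Zinn
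\cite{GZ}; see also Talagrand \cite{T}. They showed that a pregaussian class of
sets satisfies the central limit theorem if it has $e^{o(\sqrt m)}$ traces on
the sample, in probability. Gaussian randomization and comparison are their
tools as well, and the principle is theirs. Our contribution is the short
non-asymptotic argument and its application. Other borrowed ideas are credited
in \S\ref{s:remarks}.

The map in the first part of Theorem~\ref{t:BL} rounds to a net before it takes
signs. It is conjectured in \cite[\S3.2]{BL} that the rounding can be omitted.
This also follows from Theorem~\ref{t:key}, with a better count of the cells.

\begin{theorem}\label{t:conj}
For every compact $K\subset\Sn$ and every $m\ge1$, we have
$\E\Delta(K)\lesssim H(K)/\sqrt m$. Hence, if $m\ge C\delta^{-2}H(K)^2$, then
$\varphi$ has the $\delta$-RIP on $K$ with probability at least
$1-e^{-\delta^2m/2}$.
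\end{theorem}

Compactness is no restriction, since passing to the closure leaves $H(K)$
unchanged. We have not found this result in the literature. Dirksen and
Strachan \cite{DS} have shown that the corresponding statement with the gaussian
width in place of $H(K)$ is false.

Theorems~\ref{t:key} and \ref{t:BL} are proved in \S\ref{s:rip}.
Theorem~\ref{t:conj}, which is not needed for them, is proved in
\S\ref{s:conj}. The textbook inequalities that we use are stated in
\S\ref{s:prob}. Throughout, $a\lesssim b$ means that $a\le Cb$ for an absolute
constant $C$, and $\gamma_1,\gamma_2,\dots$ are standard gaussian variables,
independent of each other and of everything else.

\section{$\delta$-RIP into the Hamming Cube: Proof of Theorem~\ref{t:BL}}
\label{s:rip}

\subsection{Proof of Theorem~\ref{t:key}}

Write $\Delta=\Delta(K)$ and $\nu=\nu(K)$. Fix the $\theta_j$, let $T\subset K$
consist of one point from each cell, and consider the gaussian process
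\[
Z_{x,y}:=\frac1{\sqrt m}\sum_{j=1}^m\gamma_j\mathbf 1_{W_{x,y}}(\theta_j),
\qquad x,y\in K.
\]
It depends only on the cells of $x$ and $y$, so its supremum is a maximum over
$T\times T$. Since $W_{x,y}\triangle W_{x',y'}\subset W_{x,x'}\cup W_{y,y'}$,
\[
\E_\gamma(Z_{x,y}-Z_{x',y'})^2\le d_H(x,x')+d_H(y,y').
\]

Now $d_H\le d+\Delta$, by the definition of $\Delta$. To use this, take
independent standard gaussians $\xi_x$, independent of $G$, and put
\[
Y_x:=G_x+\sqrt{\Delta/2}\;\xi_x,\qquad x\in T.
\]
With the $\theta_j$ still fixed, distinct $x,x'\in T$ satisfy
$\E(Y_x-Y_{x'})^2=d(x,x')+\Delta\ge d_H(x,x')$. So if $Y'$ is an independent copy
of $Y$, the increments of $Y_x+Y'_y$ dominate those of $Z_{x,y}$. The
Sudakov--Fernique inequality (Theorem~\ref{t:SF}) and the bound
$\E\max_T\xi_x\le\sqrt{2\log\nu}$ give
\[
\E_\gamma\sup_{x,y\in K}Z_{x,y}\le2\,\E\max_{x\in T}Y_x
\le H(K)+2\sqrt{\Delta\log\nu}.
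\]

Average over the $\theta_j$ and apply symmetrization (Lemma~\ref{l:sym}); the
class of wedges contains $W_{x,x}=\emptyset$. Using
$12ab\le\frac12a^2+72b^2$, we obtain
\[
\E\Delta\le\frac{6H(K)}{\sqrt m}+12\,\E\sqrt{\frac{\Delta\log\nu}{m}}
\le\frac{6H(K)}{\sqrt m}+\frac{\E\Delta}2+\frac{72\,\E\log\nu}{m}.
\]
As $\Delta\le1$, we may subtract $\frac12\E\Delta$ from both sides. \qed

\subsection{The Case of General $K$}

Let $K_0$ be a maximal subset of $K$ whose points are more than $\delta/4$
apart. By Sudakov's bound \eqref{e:sudakov},
$\log\nu(K_0)\le\log\sharp K_0\lesssim H(K)^2/\delta$. Theorem~\ref{t:key} gives
\[
\E\Delta(K_0)\lesssim\frac{H(K)}{\sqrt m}+\frac{H(K)^2}{\delta m}
\le(C^{-1/2}+C^{-1})\,\delta .
\]
For large $C$, some choice of the $\theta_j$ therefore has
$\Delta(K_0)<\delta/2$. By maximality, there is a map $p:K\to K_0$ that moves
each point by at most $\delta/4$. It changes distances by at most $\delta/2$, so
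$\varphi\circ p$ has the $\delta$-RIP. \qed

\subsection{The Case of Sparse Vectors}

Put $D:=s\log\frac{e(n+1)}s$. Then $s\le D\le3s\log_+\frac ns$ and
$\binom{n+1}s\le e^D$. For $C\ge3$ we have $m\ge D$, and we claim that
\begin{equation}\label{e:two}
\log\nu(K_s)\le3\sqrt{Dm},\qquad H(K_s)\lesssim\sqrt D .
\end{equation}
Given this, Theorem~\ref{t:key} yields $\E\Delta(K_s)\lesssim\sqrt{D/m}$, so
that $\E\Delta(K_s)\le\delta/2$ for large $C$. The bounded differences
inequality \eqref{e:mcd} with $t=\delta/2$ then gives
$\mathbb P(\Delta(K_s)\ge\delta)\le e^{-\delta^2m/2}$, as required.

The first bound in \eqref{e:two} is Schl\"afli's count: $m$ affine hyperplanes
cut $\R^s$ into at most $\sum_{i\le s}\binom mi\le(em/s)^s$ regions. (The maximal
number $r(m,s)$ satisfies $r(m,s)\le r(m-1,s)+r(m-1,s-1)$.) In an
$s$-dimensional coordinate subspace, choose one point for each value of
$\varphi$. For small $\epsilon>0$, these points lie in distinct open regions cut
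out by the hyperplanes $\ip{\theta_j}x=-\epsilon$. Summing over the subspaces,
and using $\log(et)\le2\sqrt t$, we get
\[
\log\nu(K_s)\le D+s\log(em/s)\le D+2\sqrt{sm}\le3\sqrt{Dm}.
\]

The second bound comes from the following lemma.

\begin{lemma}\label{l:chords}
Let $K\subset\Sn$ be compact, with at least two points, and let
$U=\{(x-y)/|x-y|:x,y\in K,\ x\ne y\}$. Then $H(K)\lesssim w(U)$.
\end{lemma}

For $K=K_s$, each $u\in U$ is a sum of two $s$-sparse vectors of length at most
one. So $w(U)\le2\,\E\max_{\sharp S=s}|g_S|$, where $g_S$ is the restriction of
$g$ to the coordinates in $S$. By Jensen's inequality,
\[
\exp\Bigl(\tfrac14\E\max_S|g_S|^2\Bigr)\le\sum_S\E e^{|g_S|^2/4}
=\binom{n+1}s2^{s/2}\le e^{2D}.
\]
Thus $w(U)\lesssim\sqrt D$. Only the lemma remains to be proved.

\begin{proof}[Proof of Lemma~\ref{l:chords}]
Let $k=\lceil900\,w(U)^2\rceil$. Since $U=-U$, we have $w(U)\ge\sqrt{2/\pi}$, and
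so $\sqrt k\lesssim w(U)$. For independent standard gaussian vectors
$g_1,\dots,g_k$, put $\|z\|:=\frac1k\sum_i|\ip{g_i}z|$. Apply Lemma~\ref{l:sym},
and then Theorem~\ref{t:SF} with the $g_i$ fixed, using
$\bigl||a|-|b|\bigr|\le|a-b|$:
\begin{align*}
\E\sup_{u\in U}\Bigl|\|u\|-\sqrt{2/\pi}\Bigr|
&\le\frac6k\,\E\sup_{u\in U\cup\{0\}}\sum_{i=1}^k\gamma_i|\ip{g_i}u|\\
&\le\frac6k\,\E\sup_{u\in U\cup\{0\}}\Bigl\langle\sum_{i=1}^k\gamma_ig_i,u\Bigr\rangle
\le\frac{6\,w(U)}{\sqrt k}\le\frac15 .
\end{align*}
We can therefore fix the $g_i$ so that $\frac12\le\|u\|\le1$ on $U$. As
$2d(x,y)\le|x-y|\le2$, this gives
\[
d(x,y)\le\|x-y\|\le2,\qquad x,y\in K.
\]

Let $\beta_1,\dots,\beta_k$ be independent two-sided Brownian motions, fix
$x_0\in K$, and put
\[
B_x:=\frac1{\sqrt k}\sum_{i=1}^k\beta_i\bigl(\ip{g_i}{x-x_0}\bigr).
\]
Then $\E(B_x-B_y)^2=\|x-y\|\ge d(x,y)$, so $H(K)\le2\,\E\sup_KB_x$ by
Theorem~\ref{t:SF}. Finally, $\beta_i(t)\le|t|+M_i$ for all real $t$, where
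$\E M_i\le1$ by \eqref{e:doob}. Hence
\[
\E\sup_{x\in K}B_x\le\sqrt k\,\sup_{x\in K}\|x-x_0\|
+\frac1{\sqrt k}\sum_{i=1}^k\E M_i\le3\sqrt k . \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{t:BL}.

\subsection{Remarks}\label{s:remarks}

Several ingredients above are known. An additive error $\Delta$ in the
hypothesis of the Sudakov--Fernique inequality costs $\sqrt{\Delta\log\nu}$ in
its conclusion; see Chatterjee \cite{Ch}. Bounding an expected deviation by its
own square root is a familiar device, used for instance by Rudelson \cite{R}.
The first half of the proof of Lemma~\ref{l:chords} is the embedding into
$\ell^1$ of Plan and Vershynin \cite[Lemma 2.1]{PV}. The use of independent
Brownian motions to realize the $\ell^1$ distance as a variance is classical.

The second half of that proof explains why one bit and linear measurements are
equally effective for sparse vectors. A linear embedding of $K$ into $\ell^1_k$
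with \emph{constant} bi-Lipschitz distortion forces $H(K)\lesssim\sqrt k$. The
dependence on $\delta$ is then supplied by Theorem~\ref{t:key}.

\section{The Sign Map on General Sets: Proof of Theorem~\ref{t:conj}}
\label{s:conj}

We need a count of the cells that holds for every $K$.

\begin{lemma}\label{l:cells}
For compact $K\subset\Sn$ and $0<\eta\le\frac14$,
\[
\log\E\nu(K)\lesssim\eta m+H(K)^2/\eta .
\]
\end{lemma}

To deduce the theorem, put $\eta=H(K)/\sqrt m$. If $\eta=0$, then $K$ is a point
and $\Delta(K)=0$. If $\eta>\frac14$, then $\Delta(K)\le1<4\eta$. Otherwise, the
lemma and Jensen's inequality give $\E\log\nu(K)\lesssim\eta m$, and
Theorem~\ref{t:key} gives $\E\Delta(K)\lesssim\eta$. The probability bound
follows from \eqref{e:mcd}.

The proof of the lemma starts from inequality \eqref{e:flip} below, which was
used by Oymak and Recht \cite[\S3]{OR} to bound the number of signs that change
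near a given point.

\begin{proof}[Proof of Lemma~\ref{l:cells}]
By \eqref{e:sudakov}, $K$ is covered by $\exp(CH(K)^2/\eta)$ sets of the form
$K'=\{x\in K:d(x,x_0)\le\eta\}$ with $x_0\in K$. It suffices to prove the stated
bound for $\log\E\nu(K')$.

For $x\in K'$, write $x/\ip x{x_0}=x_0+v(x)$, and let $V=v(K')$. Then
$V\perp x_0$, and $|v(x)|\le\tan\pi\eta\le r:=4\eta$. Since
$\ip x{x_0}\ge1/\sqrt2$ on $K'$, the map $v$ is Lipschitz there with an absolute
constant. Thus $|v(x)-v(y)|^2\lesssim d(x,y)^2\le2\eta\,d(x,y)$, and
Theorem~\ref{t:SF} gives
\begin{equation}\label{e:wV}
w(V)^2\lesssim\eta H(K)^2 .
\end{equation}

Generate $\varphi$ with standard gaussian vectors $g_j$, and put
$a_j=\ip{g_j}{x_0}$. For $I\subset\{1,\dots,m\}$, let $E_I$ be the event that,
for some $x\in K'$, the vectors $\varphi(x)$ and $\varphi(x_0)$ differ exactly on
$I$. Then $\nu(K')=\sum_I\mathbf 1_{E_I}$. For such an $x$ and each $j\in I$, we
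have $|a_j|\le-\sgn(a_j)\ip{g_j}{v(x)}$. So $E_I$ implies
\begin{equation}\label{e:flip}
\sum_{j\in I}|a_j|\le X_I:=\sup_{v\in V}
\Bigl\langle-\sum_{j\in I}\sgn(a_j)g_j,\,v\Bigr\rangle .
\end{equation}
Let $k=\sharp I$. Because $V\perp x_0$, the conditional law of $X_I$ given the
$a_j$ is that of $\sqrt k\sup_V\ip gv$. Also $\E e^{-|a_j|/r}\le r$. By Markov's
inequality and \eqref{e:conc},
\begin{align*}
\mathbb P(E_I)&\le\E\exp\Bigl(\frac{X_I-\sum_{j\in I}|a_j|}r\Bigr)
\le r^k\exp\Bigl(\frac{\sqrt k\,w(V)}r+\frac k2\Bigr)\\
&\le(er)^k\exp\Bigl(\frac{w(V)^2}{2r^2}\Bigr).
\end{align*}
Summing over $I$ gives $\E\nu(K')\le(1+er)^m\exp(w(V)^2/2r^2)$. Now use
\eqref{e:wV} and $r=4\eta$.
\end{proof}

\section{Background on Stochastic Processes}\label{s:prob}

\subsection{Gaussian Processes}

As usual, the expected supremum of a gaussian process means the supremum of the
expected maxima over finite sets of indices. Our main tool is the following. Its
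proof is an interpolation and an integration by parts; see \cite{Ch} or
\cite[Theorem 7.2.11]{V}.

\begin{theorem}[Sudakov--Fernique]\label{t:SF}
Let $(X_t)_{t\in T}$ and $(Y_t)_{t\in T}$ be centered gaussian processes with
$\E(X_t-X_{t'})^2\le\E(Y_t-Y_{t'})^2$ for all $t,t'\in T$. Then
$\E\sup_TX_t\le\E\sup_TY_t$.
\end{theorem}

The expected maximum of $N$ independent standard gaussians lies between
$c\sqrt{\log N}$ and $\sqrt{2\log N}$, for an absolute constant $c>0$. If the
points of $K_0\subset K$ are more than $\eta$ apart, compare $G_x$ on $K_0$ with
independent gaussians of variance $\eta/2$. This gives Sudakov's bound
\begin{equation}\label{e:sudakov}
\log\sharp K_0\lesssim H(K)^2/\eta .
\end{equation}

Let $\beta$ be a two-sided Brownian motion, so that $\beta(0)=0$ and
$\E(\beta(t)-\beta(t'))^2=|t-t'|$. Doob's inequality for the martingale
$e^{2\beta(t)-2t}$, $t\ge0$, gives
$\mathbb P(\sup_{t\ge0}(\beta(t)-t)>a)\le e^{-2a}$. Integrating in $a$ and adding
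the two half-lines,
\begin{equation}\label{e:doob}
\E\sup_{t\in\R}\bigl(\beta(t)-|t|\bigr)\le1 .
\end{equation}

Gaussian concentration \cite[Theorem 5.5]{BLM} is used only in \S\ref{s:conj}.
If $|v|\le r$ for all $v\in V$, then for $\lambda\ge0$,
\begin{equation}\label{e:conc}
\E\exp\Bigl(\lambda\sup_{v\in V}\ip gv\Bigr)
\le\exp\bigl(\lambda w(V)+\lambda^2r^2/2\bigr).
\end{equation}

\subsection{Empirical Processes}

The classes of functions in this paper are jointly Borel families indexed by
$\sigma$-compact sets. Their suprema, and likewise $\nu(K)$, are therefore
measurable on the completed probability space.

\begin{lemma}[Symmetrization]\label{l:sym}
Let $X_1,\dots,X_m$ be independent and identically distributed. Let
$\mathcal F$ be such a class of integrable functions, with $0\in\mathcal F$. Then
\[
\E\sup_{f\in\mathcal F}\Bigl|\frac1m\sum_{j=1}^mf(X_j)-\E f(X_1)\Bigr|
\le\frac6m\,\E\sup_{f\in\mathcal F}\sum_{j=1}^m\gamma_jf(X_j).
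\]
\end{lemma}

\begin{proof}
By the usual symmetrization \cite[Lemma 6.3]{LT}, the left side is at most
$\frac2m\E\sup_f|\sum_j\varepsilon_jf(X_j)|$, where the $\varepsilon_j$ are
independent random signs. Write $\gamma_j=\varepsilon_j|\gamma_j|$. By Jensen's
inequality, replacing $\varepsilon_j$ by $\gamma_j$ costs a factor
$\sqrt{\pi/2}$. Removing the absolute value costs a factor $2$, by symmetry and
because $0\in\mathcal F$. Finally, $4\sqrt{\pi/2}<6$.
\end{proof}

Changing one $\theta_j$ changes $\Delta(K)$ by at most $1/m$. The bounded
differences inequality \cite[Theorem 6.2]{BLM} thus gives
\begin{equation}\label{e:mcd}
\mathbb P\bigl(\Delta(K)\ge\E\Delta(K)+t\bigr)\le e^{-2mt^2},\qquad t>0 .
\end{equation}

\end{document}
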